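# The real Giroux correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Öztürk and Salepci that real contact structures on a closed real 3-manifold, up to equivariant isotopy, correspond bijectively to real open books, up to equivariant isotopy and positive real stabilization.

## 1. Introduction

Let $M$ be a closed connected oriented 3-manifold, and let $c\neq\mathrm{id}$ be an orientation-preserving smooth involution. Its fixed set $\mathrm{Fix}$ is a possibly empty link. Contact structures are positive and cooriented.

A contact structure is *real* if it has a contact form with $c^*\alpha=-\alpha$. Then $\mathrm{Fix}$ is Legendrian. An open book $(B,\pi)$ is *real* if $\pi\circ c=\bar\pi$. Its pages $P_\pm$ over $\pm1$ are the *real pages*. It *supports* a real contact structure if it does so in the usual sense after an equivariant isotopy.

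The *positive real stabilizations* of [ÖS, §1.2] are of two kinds.

* A *paired* stabilization plumbs positive Hopf bands symmetrically along an arc $a$ in a non-real page and along $c(a)$, where $\partial a\cap c(\partial a)=\emptyset$.
* A *single* stabilization plumbs one positive Hopf band symmetrically along an invariant arc in either real page. The involution fixes this arc pointwise or reflects it.

**Previous results.** Öztürk and Salepci [ÖS] proved that every real open book supports a real contact structure, unique up to equivariant isotopy, and that every real contact structure arises this way. They conjectured that two real open books supporting the same structure are related by positive real stabilizations, and hence that a real Giroux correspondence holds [ÖS, Conjecture 1]. Cengiz and Öztürk [CÖ] proved that every $(M,c)$ carries a real contact structure.

The non-equivariant correspondence is due to Giroux [G2], with complete proofs in [BHH] and [LV1, LV2], and a relative version in [HKM, BHH]. The stabilizations and isotopies these results provide need not respect $c$. In the smooth category, Guth and Manolescu [GM], extending work of Nagase, proved stable equivalence of real Heegaard diagrams. To my knowledge the conjecture has remained open.

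**Theorem A.** *For every $(M,c)$, the support relation induces a bijection*
$$\frac{\{\text{real open books}\}}{\text{equivariant isotopy, positive real stabilization}}\longrightarrow\frac{\{\text{real contact structures}\}}{\text{equivariant isotopy}}.$$
*Stabilizations along pointwise fixed arcs are not needed to generate the relation on the left.*

Write $\approx$ for the equivalence relation generated by equivariant isotopy and paired stabilization alone. It preserves the number of binding points on each component of $\mathrm{Fix}$. When these numbers are nonzero, they are the only further obstruction.

**Theorem B.** *Let $\mathcal O,\mathcal O'$ support the same real contact structure. Suppose each component of $\mathrm{Fix}$ meets the two bindings in the same nonzero number of points. Then $\mathcal O\approx\mathcal O'$. In particular, paired stabilizations suffice when $c$ is free.*

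**Method.** We use the main idea of [CÖ]. Split $M$ along a surface whose sides are exchanged by $c$, work non-equivariantly on one side, and copy the result to the other. Only a few invariant curves on the surface need separate treatment, and these are made Legendrian.

Here we apply this idea to partial open books instead of surgeries. Every convex splitting surface then determines a $\approx$-class of real open books (§5). The main work is to show that this class depends only on the twisting of the surface along $\mathrm{Fix}$ (§§6–7). Comparing splitting surfaces by bypasses follows [LV1, BHH].

## 2. Preliminaries

### 2.1. Non-equivariant results

We use standard convex surface theory and contact handles [G1, H1, Oz]. Complements are closed up and corners are rounded. The dividing set $\Gamma$ of a convex boundary separates it into regions $R_\pm$.

A *contact handlebody* is a compact, possibly disconnected, contact manifold built from contact 0- and 1-handles. Equivalently, it is tight, has convex boundary, and is a product sutured manifold.

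Let $E$ be compact with convex boundary. A *handle system* in $E$ is a standard neighbourhood $N=N(K)$ of a Legendrian graph $K$ that meets $\partial E$ only in univalent vertices on $\Gamma$, called its *feet*. Thus $N$ is a union of contact 0- and 1-handles attached to $\partial E$ from the inside. It is *complete* if $E\setminus N$ is a contact handlebody. The union of $N$ and a handle system in $E\setminus N$ is again a handle system.

Let $d\subset\partial E$ be an arc meeting $\Gamma$ exactly in its endpoints. The *tunnel* along $d$ is the contact 1-handle whose core is obtained by Legendrian realizing $d$ and pushing its interior into $E$. A Legendrian arc $\ell$ with the same endpoints is such a core if $\ell\cup d$ bounds a disc with twisting $-1$ [HKM, Theorem 1.2]. Removing a tunnel from a contact handlebody leaves a contact handlebody.

We quote four facts.

**(F1)** ([T]; [LV1, §3]; [HKM, §3].) For a contact form adapted to an open book, two opposite pages form a convex surface. It is divided by the binding and bounds two contact handlebodies. Transferring the tunnel along $d$ from one handlebody to the other is positive stabilization along $d$. Two contact handlebody structures that agree near the boundary are isotopic relative to a neighbourhood of the boundary.

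**(F2)** (Relative Giroux correspondence: [HKM, Theorems 1.1 and 1.2]; see also [BHH, §1.2].) If $E$ has no closed component, it has a complete handle system. Any two are related by adding and removing tunnels of the complement, and by isotopy. During isotopies the feet may slide along the dividing set.

**(F3)** ([G1]; [H1, Proposition 3.1].) A compact oriented surface that is standard, in the sense of (2) below, near its possibly empty Legendrian boundary becomes convex after a $C^\infty$-small perturbation away from the boundary.

**(F4)** (Isotopy discretization, due to Colin and Honda: [H2, §3.2.3]; see [FFPS, Theorem 2.9].) Suppose two convex surfaces in a contact manifold agree and are standard near their possibly empty boundary, and are smoothly isotopic relative to it. Then they are related, away from the boundary, by finitely many bypass attachments and isotopies through convex surfaces.

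A bypass attachment is a contact 1-handle followed by a contact 2-handle. A contact 2-handle seen from the other side is a contact 1-handle [Oz].

### 2.2. Halves

Gray's theorem holds equivariantly, because the Moser vector field of a path of real forms is invariant. This field vanishes wherever the path is constant. So we pass freely between deforming a real contact structure and moving surfaces equivariantly. All deformations below are through real contact structures.

A *half* is a compact smooth domain $U\subset M$ with
$$U\cup cU=M,\qquad U\cap cU=\partial U=:H.$$
Neither $U$ nor $H$ need be connected. The surface $H$ contains $\mathrm{Fix}$, and $c$ reverses its orientation.

The half is *convex* if $H$ is. In that case, replacing an outward contact vector field $X$ by $X-c_*X$, we always take $c_*X=-X$. Then $\Gamma$, $R_+$ and $R_-$ are each invariant.

A handle system $N\subset U$ is *clear* if $N\cap cN=\emptyset$. For thin $N$, this means that no foot is the image under $c$ of a foot. The *exchange* along a clear system is
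$$U^N=(U\setminus N)\cup cN.$$
This is again a convex half, since the two modifications have disjoint supports. If $N$ is complete, then $U^N$ is a contact handlebody. We use the same notation for exchanging a smooth handle in an arbitrary half.

A real open book has the half $U=\overline{\{\operatorname{Im}\pi<0\}}$, with sutures $B$ and $\overline{R_\pm}=P_\pm$. Conversely, a half with invariant $R_\pm$ that is a product sutured manifold determines a real open book up to equivariant isotopy. Indeed, equivariant tubular neighbourhoods determine $\pi$ near $H$. It extends over $U$ uniquely up to isotopy relative to the boundary [W, Lemma 3.5], and over $cU$ by symmetry.

We therefore identify real open books with such halves. By (F1), *a paired stabilization is exactly the exchange along a clear tunnel.*

In [ÖS] stabilizations are defined on abstract books, and the new manifold is identified with $M$ by an equivariant diffeomorphism that is the identity outside the plumbing balls. The choice does not matter, because an equivariant diffeomorphism supported in these balls is equivariantly isotopic to the identity. For two exchanged balls this is Cerf's theorem. For an invariant ball, the diffeomorphism preserves the framing of the unknotted fixed arc, so it can be made the identity near that arc. It then descends to a diffeomorphism of a solid torus fixing the boundary, which is isotopic to the identity relative to the boundary.

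## 3. Equivariant convex surfaces

Let $U$ be a convex half, with $X$ extended over $M$. Since $X$ points out of $U$, each orbit meets $H$ at most once. The flow therefore embeds $H\times\mathbb R$ in $M$, with
$$c(p,t)=(cp,-t),\qquad \xi=\ker(\beta+u\,dt),\qquad c^*\beta=-\beta,\qquad u\circ c=u.$$
Here $\Gamma=\{u=0\}$, and the contact condition is
$$\Theta(\beta,u):=u\,d\beta+\beta\wedge du>0.\tag{1}$$
Conversely, a surface on which a contact form restricts to $\beta$ is convex if (1) holds for some function $u$ [G1].

**Lemma 3.1 (flexibility).** *Let $Z\subset H$ be a compact invariant submanifold such that every component of $H\setminus Z$ meets $\Gamma$. Let $\beta_0$ be an anti-invariant 1-form near $Z$ with $\Theta(\beta_0,u)>0$. Then $\xi$ can be deformed, keeping $H$ convex with dividing set $\Gamma$, until $\beta=\beta_0$ near $Z$. The deformation is constant near each component of $Z$ around which $\beta_0=\beta$ already.*

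*Proof.* Interpolate between $\beta_0$ and $\beta$ by a cutoff to obtain $\beta_1$. Then $\Theta_1=\Theta(\beta_1,u)$ is positive near $Z$. It is also positive along $\Gamma$, where (1) is a pointwise convex condition on $\beta$.

For any 1-form $\kappa$,
$$\Theta(\beta_1+u\kappa,u)=\Theta_1+u^2d\kappa.$$
On each component of $H\setminus Z$, choose a compactly supported 2-form $\sigma_+\ge0$ with $\Theta_1+u^2\sigma_+>0$. Near a point of $\Gamma$ in that component, $\Theta_1/u^2$ is positive and has infinite integral. So we can choose there a compactly supported $\sigma_-\geq0$ with $u^2\sigma_-<\Theta_1$ and $\int\sigma_-=\int\sigma_+$. Then $\sigma_+-\sigma_-=d\kappa$ with $\kappa$ compactly supported in $H\setminus Z$.

The form $\beta_2=\beta_1+u\kappa$ satisfies (1). Since $c$ reverses the orientation of $H$, so does $\beta'=(\beta_2-c^*\beta_2)/2$, and so does the linear path from $\beta$ to $\beta'$.

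The Moser field of this path on $H\times\mathbb R$ is invariant under $c$ and under translations. Its flow moves $H$ through invariant surfaces transverse to $\partial_t$. Extend this motion to an equivariant isotopy of $M$ and pull back $\xi$. ∎

From now on, a *multicurve* is an invariant closed 1-submanifold of $H$ each of whose components is contained in, or disjoint from, $\mathrm{Fix}$. For any half, we say that $\xi$ is *standard* along a multicurve if each component has a chart $(x,y,z)$, with $x\in\mathbb R/2\pi\mathbb Z$, in which it is $\{y=z=0\}$ and
$$U=\{z\le0\},\qquad \xi=\ker(\cos nx\,dz+\sin nx\,dy),\qquad n\ge1.\tag{2}$$
On a fixed component we require $c(x,y,z)=(x,-y,-z)$. On any other invariant component we require $c(x,y,z)=(x+\pi,-y,-z)$, with $n$ even. The contact twisting relative to $H$ is $-n$.

If $H$ is convex and $\xi$ is standard along $Z$, then every component of $H\setminus Z$ meets $\Gamma$. Indeed, $\Gamma$ crosses every component of $Z$ and meets every component of $H$.

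**Lemma 3.2.**

*(a) Let $A$ be a multicurve disjoint from $\mathrm{Fix}$. Any real $\xi$ can be made standard along $A$ by a deformation supported in a given neighbourhood of $A$.*

*(b) Suppose $H$ is convex and $\xi$ is standard along $Z$. Let $A$ be a multicurve disjoint from $Z$, each component of which meets $\Gamma$ transversely and nontrivially. Then $\xi$ can be made standard along $A$ by a deformation that is constant near $Z$ and keeps $H$ convex. A component $C$ of $A$ has $2n=|C\cap\Gamma|$.*

*Proof.* (a) In the free quotient, isotope the image of $A$ to a Legendrian link, carrying the surface along. Add zigzags to make the twisting negative. These operations are local and need no coorientation. Lift the isotopy.

For two exchanged components, apply the usual normal form to one and copy it by $c$.

On an invariant component, choose a frame consisting of a tangent field, a normal field $v\in\xi$, and the Reeb field, on which $c$ acts with signs $(+,-,-)$. The normal to the curve within $H$ is also anti-invariant. Its angle with $v$ is therefore an invariant function, so the twisting $-n$ is even.

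Match this frame with the corresponding frame of the model (2). An invariant exponential map and Moser's argument give an equivariant contact chart. In it, $H$ and $\{z=0\}$ induce the same framing. An equivariant rotation of the normal discs, followed by straightening, makes them agree near the curve as cooriented surfaces.

(b) Choose oriented equivariant coordinates $(x,y)$ on $H$ near $C$ in which $u/\cos nx$ is smooth and positive. If $c$ acts freely on $C$, then $n$ is even because $R_\pm$ are invariant. Apply Lemma 3.1 to $Z\cup A$, with $\beta_0=\beta$ near $Z$ and $\beta_0=(u/\cos nx)\sin nx\,dy$ near $A$. ∎

Call a multicurve $Z\supset\mathrm{Fix}$ *cutting* if no component of $H\setminus Z$ is invariant. Equivalently, $(H\setminus Z)/c$ is orientable. If $\xi$ is standard along a cutting $Z$, we can write
$$H=F\cup\mathcal A\cup cF,\qquad F\cap cF=\emptyset,\tag{3}$$
where $\mathcal A$ is an invariant union of thin annuli $\{|y|\le\delta\}$ around $Z$. The compact surface $F$ has standard Legendrian boundary.

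**Lemma 3.3.**

*(a) In (3), if $F$ is convex, then so is $H$. The dividing set of $F$ can be kept outside an arbitrarily thin collar of $\partial F$.*

*(b) If $\xi$ is standard along a multicurve $Z\supset\mathrm{Fix}$, then a deformation constant near $Z$ makes $H$ convex.*

*Proof.* (a) Let $\beta$ be the restriction of a real contact form. There are solutions $u$ of (1) on $F$, on $cF$ by symmetry, and near $\mathcal A$ by (2). Near $\mathcal A$, the form $\beta$ is a multiple of $dy$. Hence $\Theta(\beta,\chi u)=\chi\,\Theta(\beta,u)$ for any function $\chi(y)$. An invariant partition of unity depending only on $y$ in the overlaps therefore glues the solutions.

(b) Enlarge $Z$ to a cutting multicurve by adding the preimages of the cores of the crosscaps of $(H\setminus Z)/c$. Apply Lemma 3.2(a) to the new curves. Perturb $F$ by (F3), copy the perturbation by $c$, and use (a). ∎

**Lemma 3.4.** *Suppose $\xi$ is standard along $\mathrm{Fix}$ for two halves, with the same $n$ on each component. Then an equivariant contact isotopy makes the halves agree near $\mathrm{Fix}$.*

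*Proof.* The symmetry $(x,y,z)\mapsto(-x,-y,z)$ of (2) lets us assume that the two charts orient a given fixed circle in the same way. Let $\psi$ be the transition germ. Put
$$w=z\cos nx+y\sin nx,\qquad p=n(y\cos nx-z\sin nx).$$
The contact form becomes $dw-p\,dx$, and $c$ negates $(p,w)$.

Conjugating by the dilations of $(p,w)$ deforms $\psi$, through equivariant contact germs, to its fibrewise linearization. This has the form
$$(x,p,w)\mapsto\Big(Q(x),\ \frac{\lambda(x)p+\lambda'(x)w}{Q'(x)},\ \lambda(x)w\Big),\qquad Q'>0,\quad\lambda>0.$$
The space of pairs $(Q,\lambda)$ is connected, so $\psi$ is isotopic to the identity through equivariant contact germs. Multiply the generating Hamiltonian by an invariant cutoff to obtain a global isotopy. ∎

## 4. Stabilization preserves the real contact structure

**Lemma 4.1.** *A real open book supports $\xi$ if and only if, after an equivariant isotopy, its sutured half is a contact handlebody for $\xi$.*

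*Proof.* One direction is (F1). For the other, let $\xi'$ be a real structure supported by the book [ÖS]. Then $U$ is a contact handlebody for both $\xi$ and $\xi'$, with the same $R_\pm$.

By uniqueness of equivariant collars, we may assume that the two transverse contact fields agree near $H$. Rescale the forms so that the functions $u$ agree. By Lemma 3.1 with $Z=H$, we may assume $\xi=\xi'$ near $H$. Now (F1) gives an isotopy between them supported in the interior of $U$. Copy it to $cU$. ∎

The next statement is indicated in [ÖS, Remark 1]. We give a direct proof.

**Proposition 4.2.** *A positive real stabilization supports the same real contact structure as the original book. Stabilizing along a reflected arc whose midpoint lies on a component $C$ of $\mathrm{Fix}$ increases $|B\cap C|$ by two, and does not change this number for other components.*

*Proof.* A paired stabilization replaces the contact handlebody $U$ by the contact handlebody $U^h$, for a clear tunnel $h$. So Lemma 4.1 applies.

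Now let $a$ be an invariant arc. Reversing the coorientation of $\xi$ exchanges the roles of $R_\pm$, so we may assume $a\subset\overline{R_+}$.

*The model.* On $\mathbb R^3$, write $w=x+iy=re^{i\theta}$, and take
$$\alpha=dz+\tfrac12r^2d\theta,\qquad c(w,z)=(\bar w,-z).$$
For $\varepsilon=\pm1$ and a function $g(r,z)$ even in $z$, put
$$X=\big(g-\tfrac12rg_r\big)\partial_z+\tfrac12g_z\,r\partial_r+\frac{g_r}{r}\partial_\theta+\varepsilon(y\partial_x+x\partial_y),$$
$$G=\int_0^z g\,dz,\qquad f=G+\varepsilon xy.$$
Then $X$ is a contact field, $c_*X=-X$, $f\circ c=-f$, and
$$\Phi:=\alpha(X)+if=g+iG+\tfrac12\varepsilon w^2.$$

First take $g=1$. Then $X$ is complete and $Xf=1+r^2$, so its flow identifies $\mathbb R^3$ with $\Delta\times\mathbb R$, where $\Delta=\{f=0\}$. The dividing set of $\Delta$ is a hyperbola, and $R_+$ is the region between its branches. A segment of a coordinate axis joins the branches. It is reflected by $c$ if $\varepsilon=1$ and fixed pointwise if $\varepsilon=-1$. Choose $\varepsilon$ to match $a$.

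Next take $g=1-\chi(r/\rho)k(z)$. Here $\chi$ is nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The function $k$ is even and compactly supported, with $\int k=0$, $|k'|\le1$ and $k(0)>1$. We also require $1-k$ to have exactly two zeros $\pm z_0$, both simple, with $z_0>0$.

This changes $X$ and $f$ only on a compact set. Direct calculation gives
$$Xf=g^2+r^2+\varepsilon g_zxy+e,$$
where $e$ is supported in $\rho\le r\le2\rho$ and is bounded independently of $\rho$. Since $|g_zxy|\le r^2/2$, for large $\rho$ we have $Xf>0$ except at the two points $w=0$, $z=\pm z_0$. These are nondegenerate zeros of $X$ and critical points of $f$. Only the one at $z_0$ lies in $\{f<0\}$, and it has index one.

*Inserting the model.* Take an invariant round disc $\Delta_0\subset\Delta$ so large that the modification is supported in $\operatorname{int}\Delta_0\times\mathbb R$. Identify $\Delta_0$ equivariantly with a neighbourhood of $a$ in $H$, matching $R_\pm$. By Lemma 3.1, we may assume that this extends to an equivariant contact embedding of $\Delta_0\times\mathbb R$ in $H\times\mathbb R$.

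The modified function $f$ now defines a convex half $U'$, equal to $U$ outside an invariant ball around $a$. Its very negative sublevel sets, continued outside the model as regions below graphs over $H$, are push-ins of $U$. Passing the index one critical point attaches a contact 1-handle along its stable manifold [G1]. Thus $U'$ is a contact handlebody.

*Identifying the handle.* Before choosing $\rho$, fix $L$ larger than $|z|$ and $|G|$ for all $z\in\operatorname{supp}k$. The dividing set of $\{f=-L\}$ is $\{\Phi=-iL\}$. For large $\rho$ and each $z\in[-L,z_0]$, it has two points $(\pm w_z,z)$ in $\{r\le\rho\}$. The segment
$$\ell_z=\{(\tau w_z,z):|\tau|\le1\}$$
is Legendrian, and along it
$$\Phi+iL=(1-\tau^2)\big(g+i(G+L)\big).$$
So $\ell_{-L}$ lies in the positive region of $\{f=-L\}$. It joins the two dividing curves, which are exchanged by $w\mapsto-w$, and therefore represents $a$. For $z>-L$, the interior of $\ell_z$ lies in $\{f>-L\}$, and $\ell_{z_0}$ is the core of the handle.

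Hence the handle is the tunnel along $a$ on the outside of $U$. By (F1), $U'$ is the symmetric positive stabilization along $a$. By Lemma 4.1, it supports $\xi$.

Finally, let $\varepsilon=1$. The binding points on the fixed line are the zeros of $g(|x|,0)+x^2/2$. There are none before the modification and two after it. ∎

## 5. The class of a convex half

Let $U$ be a convex half. By (F2) and general position it has a clear complete handle system $N$. By Lemma 4.1, $U^N$ is a real open book supporting $\xi$. Denote its $\approx$-class by $[U,\xi]$.

**Proposition 5.1.** *The class $[U,\xi]$ is independent of $N$ and $X$. It is constant under deformations of $\xi$ that keep $H$ convex.*

*Proof.* First fix $X$. By (F2) and general position, two choices of $N$ are joined by tunnel moves between clear systems, and by isotopies.

*Tunnel moves.* Let $h$ be the tunnel of $U\setminus N$ along $d$, with $N\cup h$ clear. The system $cN$ is attached along small discs centred at points of $\Gamma$ other than the ends of $d$. Since the interior of $d$ avoids the dividing set, we may assume that $d$ misses these discs. Then $h$ is also a tunnel of $U^N$. Hence $U^{N\cup h}=(U^N)^h$ is a paired stabilization of $U^N$.

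*Isotopies.* While $N$ stays clear, the sutured half $U^N$ moves by equivariant isotopy. However, the feet move in the one-dimensional set $\Gamma$, so collisions cannot be avoided. Take the systems thin and the isotopy generic. Then there are finitely many moments at which a foot passes the mirror image of a foot, possibly its own. We may assume that only the edge ending at that foot moves at such a moment.

Near the collision, choose coordinates with
$$\xi=\ker(dy+x\,dt),\qquad U=\{t\le0\},\qquad R_\pm=\{t=0,\ \pm x>0\}.$$
After straightening the end of the edge, the motion is a family of graphs $K_s$, $-1\le s\le1$, whose moving edge is
$$t\mapsto(x,y,t)=(-s\varphi'(t),\,s\varphi(t),\,t).$$
Here $\varphi=0$ for $t\le t_0$, where $t_0<0$, and $\varphi=(t-t_0)^2$ just after $t_0$. Moreover $\varphi$ is positive on $(t_0,0]$ and constant near $0$.

The graph $K=K_{-1}\cup K_1$ has two prongs, landing on either side of the collision. After a small shift of the chart it is clear. We claim that each prong is a tunnel for the rest of $K$.

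The moving edge sweeps out a triangle $D$, bounded by the two prongs and a segment of $\Gamma$. We have $(dy+x\,dt)(\partial_s)=\varphi$. So $D$ leaves the prong $s=-1$ on the positive side of $\xi$, leaves the prong $s=1$ on the negative side, and is tangent to $\xi$ at the branch point. Consequently, on $\partial(U\setminus N(K))$, the trace of $D$ runs along the first prong in $R_-$ and along the second in $R_+$. It crosses the dividing set once at the branch point.

Push the third side of $D$ into $R_-$. The trace then has exactly one further crossing, at the foot of the second prong, so its twisting is $-1$. Its part on $\partial(U\setminus N(K_{-1}))$ is an arc in $R_-$. Thus the second prong is a tunnel of $U\setminus N(K_{-1})$. Pushing the third side into $R_+$ instead shows that the first prong is a tunnel of $U\setminus N(K_1)$.

The case of tunnel moves now gives
$$U^{N(K_{-1})}\approx U^{N(K)}\approx U^{N(K_1)}.$$

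*Deformations.* The admissible fields $X$ form a convex set, so it remains to consider a path $(\xi_s,X_s)$. By Gray's theorem, regard $\xi$ as fixed and $(U_s,X_s)$ as moving. A clear complete graph for one parameter value extends to a continuous family for nearby values, by adjusting it near its feet. The complements move through domains with convex boundary, so they remain contact handlebodies. The resulting books are equivariantly isotopic. Hence the class is locally constant in $s$. ∎

**Lemma 5.2 (exchange).** *For every clear handle system $N_0$, we have $[U^{N_0},\xi]=[U,\xi]$.*

*Proof.* Choose a complete system $N_1$ in $U\setminus N_0$. Slide its feet so that $N=N_0\cup N_1$ is clear. Then $N$ is complete in $U$. Also
$$U^{N_0}\setminus N_1=(U\setminus N)\cup cN_0$$
is a contact handlebody, so $N_1$ is complete in $U^{N_0}$. Both classes are represented by $(U^{N_0})^{N_1}=U^N$. ∎

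## 6. Deformations that do not preserve convexity

Fix a half $U$. We cannot apply (F4) directly to $H$, because a bypass may meet its mirror image. Instead we confine the bypasses using Legendrian multicurves.

Call a multicurve $Z\supset\mathrm{Fix}$ *good* if the following holds:

> Whenever $\xi_s$, $0\le s\le1$, is constant near $Z$ and standard along $Z$, and $H$ is convex for $\xi_0$ and $\xi_1$, we have $[U,\xi_0]=[U,\xi_1]$.

**Lemma 6.1.** *Every cutting multicurve is good.*

*Proof.* Decompose $H$ as in (3), with the path constant near $\mathcal A$. Gray's theorem gives an equivariant isotopy $\phi_s$, fixed near $\mathcal A$, with $\phi_s^*\xi_0=\xi_s$. We work in $(M,\xi_0)$ with the surfaces $F_s=\phi_s(F)$.

Let $Y=F\times(-1,1)$ be a thin product neighbourhood with $Y\cap H=F$ and $Y\cap cY=\emptyset$. Choose $0=s_0<\dots<s_m=1$ so that
$$F_s\subset Y_i:=\phi_{s_i}(Y)\qquad\text{for }s\in[s_i,s_{i+1}].$$
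By (F3), we may perturb the intermediate surfaces $F_{s_i}$ to be convex. Apply (F4) to $F_{s_i}$ and $F_{s_{i+1}}$ inside $Y_i$, and split each bypass into its two handles.

Since $Y_i\cap cY_i=\emptyset$, every convex surface $F'$ in this sequence gives a half with boundary $F'\cup\mathcal A\cup cF'$. This half is convex by Lemma 3.3(a).

Isotopies through convex surfaces preserve its class by Proposition 5.1. Attaching a 1-handle in $Y_i$, together with the mirror operation, is an exchange along a clear handle. Attaching a 2-handle is the inverse of such an exchange. Both preserve the class by Lemma 5.2. ∎

**Lemma 6.2.** *Let $Z\supset\mathrm{Fix}$, $A_0$ and $A_1$ be pairwise disjoint multicurves. If $Z\cup A_0$ and $Z\cup A_1$ are good, then so is $Z$.*

*Proof.* Let $\xi_s$ be as in the definition.

First we arrange that $\xi_0$ and $\xi_1$ are standard along $A_0$. For each of them, the dividing set meets every component of $H\setminus Z$. So finger moves in $(H\setminus Z)/c$ make it cross every component of $A_0$. Realize these moves by an equivariant isotopy preserving $U$, and apply Lemma 3.2(b). These deformations are constant near $Z$ and keep $H$ convex, so they preserve the two classes. Append them to the path.

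Choose disjoint invariant neighbourhoods $W_0,W_1$ of $A_0,A_1$, away from $Z$. Choose an invariant function $\chi:M\to[0,1]$ equal to $0$ on $W_0$ and to $1$ on $W_1$. We read the indices of $A$ and $W$ modulo two.

Let $\alpha_s$ be real contact forms for $\xi_s$, constant near $Z$. For a fine subdivision $0=s_0<\dots<s_m=1$, put
$$\eta_{2i}=\alpha_{s_i},\qquad \eta_{2i+1}=(1-\chi)\alpha_{s_i}+\chi\alpha_{s_{i+1}}\quad(i<m),\qquad \eta_{2m+1}=\alpha_1.$$
The contact condition is $C^1$-open. So the linear path from $\eta_j$ to $\eta_{j+1}$ consists of real contact forms. It is constant near $Z$ and on $W_j$.

For $0\le j\le2m$, the forms $\eta_j$ and $\eta_{j+1}$ thus define the same structure on $W_j$. By Lemma 3.2(a), choose a deformation $\delta_j$ of this structure, compactly supported in $W_j$, that makes it standard along $A_j$. Take $\delta_0$ and $\delta_{2m}$ to be trivial.

For $1\le j\le2m$, apply both $\delta_{j-1}$ and $\delta_j$ to $\ker\eta_j$. This is possible because their supports are disjoint. The result is standard along $Z\cup A_0\cup A_1$. By Lemma 3.3(b), deform it away from these curves to a structure $\zeta_j$ for which $H$ is convex. Put $\zeta_0=\xi_0$ and $\zeta_{2m+1}=\xi_1$.

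We join $\zeta_j$ to $\zeta_{j+1}$ as follows, omitting the steps that are absent at the two ends:

1. Undo the deformation that made $H$ convex.
2. Undo $\delta_{j-1}$.
3. Follow the linear path from $\eta_j$ to $\eta_{j+1}$, with $\delta_j$ left in place.
4. Perform $\delta_{j+1}$.
5. Perform the deformation that makes $H$ convex.

This path is constant near $Z\cup A_j$ and standard along it. Since $Z\cup A_j$ is good, $[U,\zeta_j]=[U,\zeta_{j+1}]$ for every $j$. ∎

**Proposition 6.3.** *If no component of $(H\setminus\mathrm{Fix})/c$ has non-orientable genus one, then $\mathrm{Fix}$ is good.*

*Proof.* First let $Z\supset\mathrm{Fix}$ be any multicurve such that every non-orientable component of $(H\setminus Z)/c$ has even genus. Each such component is a possibly punctured connected sum of a Klein bottle and tori. It therefore contains a two-sided simple closed curve with orientable complement.

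Let $A_0$ be the preimage of these curves, and let $A_1$ be the preimage of disjoint parallel copies. Both $Z\cup A_0$ and $Z\cup A_1$ are cutting. By Lemmas 6.1 and 6.2, $Z$ is good.

Now consider the components of $(H\setminus\mathrm{Fix})/c$ of odd non-orientable genus $k$. By hypothesis $k\ge3$. In each, choose the cores of two disjoint crosscaps. Removing either core leaves non-orientable genus $k-1$.

Let $A_0$ and $A_1$ be the preimages of the first cores and the second cores respectively. By the previous case, $\mathrm{Fix}\cup A_0$ and $\mathrm{Fix}\cup A_1$ are good. Apply Lemma 6.2 again. ∎

## 7. Proofs of the theorems

**Proposition 7.1.** *Let $U,U'$ be convex halves that agree near $\mathrm{Fix}$, with $\xi$ standard along $\mathrm{Fix}$. Then $[U,\xi]=[U',\xi]$.*

*Proof.* In this proof, all halves agree with $U$ near $\mathrm{Fix}$, and all isotopies are equivariant and fixed near $\mathrm{Fix}$. For a half $V$, not necessarily convex, put
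$$S(V)=\{[V',\xi]: V'\text{ is a convex half isotopic to }V\}.$$
This set is nonempty by Lemma 3.3(b) and Gray's theorem.

Let $h\subset V$ be a smooth 0- or 1-handle attached to $cV$, with $h\cap ch=\emptyset$. We claim that
$$S(V)\subset S(V^h).\tag{4}$$
Given a convex $V'$ isotopic to $V$, transport $h$ to $V'$. A 0-handle can be shrunk to a standard contact ball. For a 1-handle, slide its ends to the dividing set, which meets every component of $\partial V'\setminus\mathrm{Fix}$. In the surface, this can be done keeping the ends and their mirror images distinct. Then approximate the core by a Legendrian arc. In both cases we obtain a clear contact handle, and Lemma 5.2 gives (4).

Next we show that $S(V)$ has exactly one element. Exchanging a small unknotted 1-handle adds a torus summand to a chosen component of $(\partial V\setminus\mathrm{Fix})/c$. Do this once for each component, obtaining $V^+$. No component now has non-orientable genus one. Pulling back $\xi$ along an isotopy between two convex representatives of $V^+$, we see from Proposition 6.3 that $S(V^+)$ has one element. By (4), so does $S(V)$. In particular, (4) is always an equality.

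Finally, write $U=\{f_0\le0\}$ and $U'=\{f_1\le0\}$, where the $f_i$ are anti-invariant, have $0$ as a regular value, and agree near $\mathrm{Fix}$. Away from $\mathrm{Fix}$, anti-invariant functions are sections of a line bundle over the quotient manifold. So ordinary transversality gives a path $f_s$, constant near $\mathrm{Fix}$, whose zero set is regular except at finitely many times. At each such time it undergoes a Morse modification at one pair of points $q\ne cq$.

At that time the half $\{f_s\le0\}$ changes by exchanging a smooth handle of some index $k$. In the reverse time direction the index is $3-k$. So in one of the two directions it is an exchange of a 0- or 1-handle. Therefore $S(U)=S(U')$. ∎

**Proof of Theorem B.** By Lemma 4.1, we may assume that the halves $U,U'$ of the two books are contact handlebodies for the same $\xi$. The empty handle system is complete in each. So $\mathcal O$ represents $[U,\xi]$ and $\mathcal O'$ represents $[U',\xi]$.

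Within each splitting surface, the Legendrian link $\mathrm{Fix}$ is transverse to the binding. By Lemma 3.2(b) and Gray's theorem, move each half through convex halves until $\xi$ is standard along $\mathrm{Fix}$. The integers $n$ agree by hypothesis. By Lemma 3.4, we may assume that the halves agree near $\mathrm{Fix}$. These moves preserve the classes by Proposition 5.1. Proposition 7.1 now gives $\mathcal O\approx\mathcal O'$. ∎

**Proof of Theorem A.** Every real open book supports a real contact structure, unique up to equivariant isotopy [ÖS]. By Proposition 4.2, the map in the theorem is well defined. It is surjective by [ÖS].

For injectivity, let $\mathcal O,\mathcal O'$ support the same structure. In either book, each component $C$ of $\mathrm{Fix}$ meets the binding in an even number of points, since it passes between $P_+$ and $P_-$ at each of them.

There is always a reflected arc with midpoint on $C$. Indeed, take a point of $C$ in the interior of a real page $P$. Join its image to the image of $\partial P$ by an embedded arc through the interior of the connected surface $P/c$, and take the preimage.

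By Proposition 4.2, stabilizing along this arc raises $|B\cap C|$ by two and preserves the supported structure. After finitely many such stabilizations of the two books, each fixed circle meets the two bindings in the same nonzero number of points. Theorem B then relates the books by equivariant isotopies, paired stabilizations and their inverses. No stabilization along a pointwise fixed arc was used. ∎
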